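\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\Fc}{\mathscr{F}}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\Eb}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}^{\pi}}
\newcommand{\EE}{\mathsf{E}^{\pi}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\class}{\mathbb{C}_\alpha}
\newcommand{\Ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\cL}{\textup{(\textbf{L})}}
\newcommand{\cW}{\textup{(\textbf{W})}}
\newcommand{\cU}{\textup{($\mathbf{U}_r$)}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
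\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\title{Asymptotic Optimality in Sequential Changepoint Detection\\
without Stability Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bayesian sequential detection of a change in dependent and
non-identically distributed observations. Tartakovsky (2017) proved that the
Shiryaev procedure asymptotically minimizes the moments of the detection delay
up to order $r$ if the normalized log-likelihood ratio converges
$r$-completely. We show that for a large class of priors, which contains all
priors with exponential or Weibull tails, the procedure asymptotically
minimizes all moments in every model, even when no law of large numbers holds.
We determine this class of priors exactly. For the geometric prior with
parameter $\rho$, the average delay exceeds the optimum by at most
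$1/\rho+o(1)$ in every model. This constant is sharp, and we find the sharp
constant for every prior. We also give necessary and sufficient conditions for
the classical approximation to the moments of the delay. When the prior has an
exponential tail, this approximation is equivalent to the weak law of large
numbers for the log-likelihood ratio.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Bayesian quickest detection problem was solved by \citet{Sh63} for a
geometrically distributed change point and observations that are independent
and identically distributed (iid) before and after the change. His procedure
raises an alarm when the posterior probability of a change reaches a constant
threshold. For dependent data, exact solutions have been sought only in special
models. For a finite Markov chain the optimal threshold depends on the current
state \citep{Ya94}; see also \citet{FJM20} on finite-state hidden Markov models.
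The general theory is therefore asymptotic, with the probability of false alarm
$\alpha$ tending to zero. After the work of \citet{Lai98} on the CUSUM
procedure, \citet{TV05} and \citet{BT06} proved that the Shiryaev procedure
asymptotically minimizes the moments of the delay up to order $r$ if the
normalized log-likelihood ratio (LLR) converges $r$-quickly to a constant $I$.
\citet{T17} replaced $r$-quick by $r$-complete convergence. Conditions of this
kind also underlie the later results for Markov models \citep{PT18}, hidden
Markov models \citep{FT19} and composite hypotheses \citep{T19}. See the
monograph \citet{T20} and the survey \citet{HK26}.

In this theory, the optimal risk and the risk of the Shiryaev procedure are
estimated separately. Both are shown to be asymptotic to
$(|\log\alpha|/(I+\mu))^m$, where $m$ is the order of the moment and $\mu$ is
the exponential rate of the tail of the prior. This requires a law of large
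numbers for the LLR. Unless the LLR has independent increments, a rate of
convergence is assumed as well. The purpose of this article is to find out
which of these assumptions are needed. We compare the Shiryaev procedure
directly with an arbitrary competitor, evaluating neither risk, and obtain
three results.
\begin{enumerate}
\item The Shiryaev procedure is first-order asymptotically optimal in
\emph{every} model if and only if the change point $\nu$ satisfies
$\Pb(\nu\ge bn\mid\nu\ge n)=O(1/n)$ for every $b>1$. It is then optimal for all
moments (Theorem~\ref{th:first}). In particular, when $\mu>0$, all conditions
on the LLR can be deleted from the optimality assertion of
\citet[Theorem~3.1]{T17}.
\item The largest asymptotic excess of its average delay over the optimum,
taken over all models, equals $\limsup_n\Eb(\nu+1-n\mid\nu\ge n)$
(Theorem~\ref{th:second}). For the geometric prior the procedure is thus always
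second-order optimal.
\item When $\mu>0$, the approximation $(|\log\alpha|/(I+\mu))^m$ holds for all
$m$ if and only if the LLR obeys the weak law of large numbers
(Theorem~\ref{th:exp}). When $\mu=0$ a further condition is needed, and we find
the necessary and sufficient one under a moment assumption on the prior
(Theorem~\ref{th:heavy}).
\end{enumerate}

Section~\ref{sec:setup} sets up the problem and states the theorem that we
improve. Section~\ref{sec:opt} treats optimality, and Section~\ref{sec:oc}
treats the approximation to the moments. Examples are given in
Section~\ref{sec:ex}, and Section~\ref{sec:concl} discusses the scope of the
results. Three lemmas are proved in the Appendix.

\section{Problem setup and preliminaries}\label{sec:setup}

\subsection{The changepoint model}

Let $X_1,X_2,\dots$ be the observations and let $\Fc_n=\sigma(X_1,\dots,X_n)$,
with $\Fc_0$ trivial. The change point $\nu$ is the index of the last
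pre-change observation. A \emph{model} consists of the law $\Pb_\infty$ of the
observations when there is no change and their laws $\Pb_k$ when $\nu=k$,
$k=0,1,\dots$. We require only that $\Pb_k=\Pb_\infty$ on $\Fc_k$ and that
$\Pb_k$ and $\Pb_\infty$ be mutually absolutely continuous on every $\Fc_n$.
In particular, the post-change conditional densities may depend on $k$. The
likelihood ratio and the LLR are
\[
L_n^k=\frac{d\Pb_k}{d\Pb_\infty}\Big|_{\Fc_n},\qquad \lambda_n^k=\log L_n^k ,
\]
so that $L_n^k=1$ for $n\le k$.

The change point has a prior distribution $\pi_k=\Pb(\nu=k)$, $k\ge0$, with
unbounded support. Any mass on negative values, which is allowed in
\citet{T17}, is moved to $0$. This changes neither the detection statistic nor
the probability of false alarm. For real $u$ and $x>0$ put
\[
S_u=\Pb(\nu\ge u),\qquad H_n=|\log S_n|,\qquad t(x)=\min\{n\ge1:H_n\ge x\}.
\]
The joint law of the observations and $\nu$ is given by
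$\PP(B,\nu=k)=\pi_k\Pb_k(B)$, and $\EE$ is the corresponding expectation.

\subsection{Optimality criteria}

A detection procedure is a stopping time $T$ with values in
$\{1,2,\dots,\infty\}$. Its delay is $D(T)=(T-\nu)^+$ and its probability of
false alarm is $\PFA(T)=\PP(T\le\nu)$. For $0<\alpha<1$ let
$\class=\{T:\PFA(T)\le\alpha\}$. For $m>0$ define
\[
\Rc_m(T)=\EE[(T-\nu)^m\mid T>\nu]=\frac{\EE D(T)^m}{1-\PFA(T)},\qquad
\Rc_m^*(\alpha)=\inf_{T\in\class}\Rc_m(T),
\]
and $\Rc_{k,m}(T)=\Eb_k[(T-k)^m\mid T>k]$. The constant time $t(|\log\alpha|)$
belongs to $\class$, so
\begin{equation}\label{eq:finite}
\Rc_m^*(\alpha)\le t(|\log\alpha|)^m<\infty .
\end{equation}
A family of procedures in $\class$ is \emph{first-order optimal} for the $m$th
moment if the ratio of its risk to $\Rc_m^*(\alpha)$ tends to $1$ as
$\alpha\to0$. It is \emph{second-order optimal} if its average delay is
$\Rc_1^*(\alpha)+O(1)$.

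\subsection{The Shiryaev procedure}

The Shiryaev statistic and procedure are
\[
\Lambda_n=\frac1{S_n}\sum_{k=0}^{n-1}\pi_kL_n^k,\qquad
T_A=\inf\{n\ge1:\Lambda_n\ge A\},\quad A>0 .
\]
On $\Fc_n$ the density of $\PP$ with respect to $\Pb_\infty$ is
$\sum_{k\ge0}\pi_kL_n^k=S_n(1+\Lambda_n)$. Hence
\begin{equation}\label{eq:bayes}
\PP(B,\nu\ge n)=S_n\Pb_\infty(B)=\EE\big[(1+\Lambda_n)^{-1};B\big],
\qquad B\in\Fc_n .
\end{equation}
Summing over the values of a stopping time gives the following standard facts
\citep[cf.][]{TV05}:
\begin{gather}
\PFA(T)=\sum_{n\ge1}S_n\Pb_\infty(T=n),\qquad
S_n\Pb_\infty(T\le n)\le\PFA(T),\label{eq:pfa}\\
\PP(B,\,T_A\le\nu)\le\PP(B)/(1+A),\qquad B\in\Fc_{T_A}.\label{eq:pfaS}
\end{gather}
We call a threshold $A_\alpha$ \emph{admissible} if $T_{A_\alpha}\in\class$.
By \eqref{eq:pfaS}, $A_\alpha=(1-\alpha)/\alpha$ is admissible in every model.

\subsection{Conditions on the LLR versus conditions on the prior}
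\label{ssec:cond}

Theorem~3.1 of \citet{T17} concerns a number $r\ge1$ and a prior satisfying
\begin{equation}\label{eq:mu}
\lim_{n\to\infty}H_n/n=\mu\in[0,\infty)
\end{equation}
and, if $\mu=0$,
\begin{equation}\label{eq:entropy}
\sum_k\pi_k|\log\pi_k|^r<\infty .
\end{equation}
It assumes that, for some $0<I<\infty$ and all $\varepsilon>0$,
\begin{gather}
\lim_{N\to\infty}\Pb_k\Big(\max_{1\le n\le N}\lambda_{k+n}^k
\ge(1+\varepsilon)IN\Big)=0\quad\text{for all }k,\label{eq:right}\\
\sum_k\pi_k\sum_{n\ge1}n^{r-1}
\Pb_k\big(\lambda_{k+n}^k<(I-\varepsilon)n\big)<\infty .\label{eq:left}
\end{gather}
Its conclusions are
\begin{align}
\Rc_m(T_A)&\sim\Big(\frac{\log A}{I+\mu}\Big)^m
&&\text{as }A\to\infty,\text{ for all }0<m\le r,\label{eq:S}\\
\Rc_m^*(\alpha)&\sim\Big(\frac{|\log\alpha|}{I+\mu}\Big)^m
&&\text{as }\alpha\to0,\text{ for all }0<m\le r.\label{eq:O}
\end{align}
Together they give first-order optimality for admissible thresholds with
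$\log A_\alpha\sim|\log\alpha|$.

For optimality we shall replace \eqref{eq:mu}--\eqref{eq:left} by a single
condition, which involves the prior only.

\medskip
\noindent\cL\quad\emph{For every $b>1$, $S_{bn}/S_n=O(1/n)$ as $n\to\infty$.}
\medskip

\noindent
Condition \cL\ holds if $H_n\sim cn^\gamma$ for some $c,\gamma>0$. It therefore
holds for every prior with $\mu>0$, and for Weibull priors, including those
with $\mu=0$. If $H_n=\log^\gamma(n+1)$, it holds exactly when $\gamma>2$, so
the boundary lies at tails of lognormal type. The exponent of $n$ in \cL\ is
immaterial, as the next lemma shows. Its proof is in the Appendix.

\begin{lemma}\label{lem:prior}
For each fixed $c>0$, condition \cL\ holds if and only if
$S_{bn}/S_n=O(n^{-c})$ for every $b>1$. Under \cL, for all $m>0$ and $b>1$ we
have $\Eb\nu^m<\infty$ and
\[
Q_m(b):=\sup_{n\ge1}\Eb\big[((\nu+1-bn)^+)^m\mid\nu\ge n\big]<\infty .
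\]
\end{lemma}

\section{Asymptotic optimality of the Shiryaev procedure}\label{sec:opt}

The following lemma is used throughout. It bounds the time by which the
Shiryaev procedure can lag behind any other procedure in terms of the prior
alone.

\begin{lemma}\label{lem:comp}
In every model, for every procedure $T$, every $A>0$ and all integers
$1\le n\le j$,
\begin{align}
\PP(T=n,\,T_A>j)&\le(1+A)\,S_j\,\Pb_\infty(T=n),\label{eq:comp}\\
\PP(T\le j,\,\Lambda_j<A)&\le(1+A)\,\PFA(T),\label{eq:comp2}\\
\PP(T_A>j)&\le(1+A)\,S_j .\label{eq:tail}
\end{align}
Moreover, for all $m>0$ and $b>1$,
\begin{equation}\label{eq:lag}
\EE\big[((T_A-bT)^+)^m\big]\le(1+A)\,\PFA(T)\,Q_m(b).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:bayes}, $\PP(B,\Lambda_j<A)\le(1+A)S_j\Pb_\infty(B)$ for
$B\in\Fc_j$. Also $\{T_A>j\}\subset\{\Lambda_j<A\}$. Taking for $B$ the events
$\{T=n\}$, $\{T\le j\}$ and the whole space, and using \eqref{eq:pfa}, gives
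\eqref{eq:comp}--\eqref{eq:tail}. In particular $T_A<\infty$ a.s., so
$(T_A-bT)^+=0$ on $\{T=\infty\}$. For real $u\ge n$, inequality \eqref{eq:comp}
with $j=\lfloor u\rfloor$ reads
\[
\PP(T=n,\,T_A>u)\le(1+A)\,S_n\Pb_\infty(T=n)\,\Pb(\nu+1>u\mid\nu\ge n).
\]
Multiply by $m(u-bn)^{m-1}$, integrate over $u>bn$ and sum over $n$. In view of
\eqref{eq:pfa}, this gives \eqref{eq:lag}.
\end{proof}

Taking $A=\alpha^{-1/2}$ in \eqref{eq:comp2}, we see that for each fixed $n$
\begin{equation}\label{eq:late}
\omega_n(\alpha):=\sup_{T\in\class}\PP(T\le n)
\le\PP(\Lambda_n\ge\alpha^{-1/2})+\alpha+\alpha^{1/2}\to0
\quad\text{as }\alpha\to0 .
\end{equation}
Consequently $\Rc_m^*(\alpha)\to\infty$, and
$\inf_{T\in\class}\Rc_{k,m}(T)\to\infty$ whenever $\pi_k>0$.

\subsection{First-order optimality}

The next theorem is the main result of the article.

\begin{theorem}\label{th:first}
{\bf(i)} Let the prior satisfy \cL. For all $m>0$ and $\varepsilon>0$ there is
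a constant $C$, depending only on $m$, $\varepsilon$ and the prior, such that
in every model, for every $A>0$ and every procedure $T$,
\begin{equation}\label{eq:oracle}
\EE D(T_A)^m\le(1+\varepsilon)\,\EE D(T)^m+C\,[1+(1+A)\PFA(T)].
\end{equation}
Let $A_\alpha=O(1/\alpha)$ be admissible, for instance
$A_\alpha=(1-\alpha)/\alpha$. Then in every model, for all $m>0$ and all $k$
with $\pi_k>0$,
\begin{equation}\label{eq:first}
\lim_{\alpha\to0}\frac{\Rc_m(T_{A_\alpha})}{\Rc_m^*(\alpha)}=1,\qquad
\lim_{\alpha\to0}
\frac{\Rc_{k,m}(T_{A_\alpha})}{\inf_{T\in\class}\Rc_{k,m}(T)}=1 .
\end{equation}

\noindent{\bf(ii)} Suppose that \cL\ fails, and let $m>0$. There is a model in
which, for every choice of admissible thresholds,
\[
\limsup_{\alpha\to0}\frac{\Rc_m(T_{A_\alpha})}{\Rc_m^*(\alpha)}>1 .
\]
If in addition
\begin{equation}\label{eq:extra}
H_n=O(n^\gamma)\ \text{ for some }\gamma\in(0,1)\quad\text{and}\quad
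\sum_k\pi_k|\log\pi_k|^m<\infty,
\end{equation}
the model can be chosen so that $n^{-1}\lambda_{k+n}^k\to I$ $\Pb_k$-a.s.\ for
all $k$, with a constant $0<I<\infty$.
\end{theorem}

For part (ii) we use \emph{labelled binary models}. In such a model $J$ is an
integer-valued label independent of $\nu$, and the observations are
$X_1=(J,Y_1)$ and $X_n=Y_n$ for $n\ge2$. Given $J$ and $\nu$, the variables
$Y_n\in\{0,1\}$ are independent, and $Y_n$ differs from $\Ind{n>\nu}$ with
probability $\eta_{J,n}\in(0,1/2]$. An observation with $\eta_{J,n}=1/2$
carries no information. Put $w(\eta)=2\sqrt{\eta(1-\eta)}\le1$. Markov's
inequality applied to $(L_j^k)^{-1/2}$ gives
\begin{equation}\label{eq:bhat}
\Pb_k(\lambda_j^k<x\mid J)\le e^{x/2}\prod_{l=k+1}^jw(\eta_{J,l}),
\qquad j>k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:first}]
(i) Choose $b>1$ with $b^{2m}=1+\varepsilon$. Since
$T_A-\nu=b(T-\nu)+(b-1)\nu+(T_A-bT)$,
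\[
D(T_A)\le bD(T)+(b-1)\nu+(T_A-bT)^+ .
\]
For $u,v\ge0$ we have $u+v\le\max\{bu,\,bv/(b-1)\}$. Therefore
\begin{equation}\label{eq:path}
D(T_A)^m\le(1+\varepsilon)D(T)^m+\Xi,\qquad
\Xi=\Big(\frac b{b-1}\Big)^m\big[(b-1)\nu+(T_A-bT)^+\big]^m .
\end{equation}
By Lemma~\ref{lem:prior} and \eqref{eq:lag},
$\EE\Xi\le C[1+(1+A)\PFA(T)]$. This proves \eqref{eq:oracle}.

If $A=A_\alpha=O(1/\alpha)$, then $\EE\Xi\le C'$ for all $T\in\class$ and all
small $\alpha$, with a constant $C'$. Hence
\[
(1-\alpha)\Rc_m(T_{A_\alpha})\le(1+\varepsilon)\Rc_m^*(\alpha)+C'.
\]
Taking instead the expectation of \eqref{eq:path} given $\nu=k$, and using
$\Pb_k(T_{A_\alpha}\le k)\le\alpha/S_k$, we get
\[
(1-\alpha/S_k)\Rc_{k,m}(T_{A_\alpha})
\le(1+\varepsilon)\inf_{T\in\class}\Rc_{k,m}(T)+C'/\pi_k .
\]
Both infima are finite and tend to infinity, and $\varepsilon$ is arbitrary.
So \eqref{eq:first} follows.

(ii) The idea is to withhold all information for a long time on a rare event.
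A competitor can stop early on that event at a small cost in false alarms,
which a constant threshold cannot do.

\emph{The model.} Take $\gamma$ from \eqref{eq:extra} if \eqref{eq:extra}
holds, and $\gamma=1/2$ otherwise. Put $\theta=m(1-\gamma)/4$ and
$k_0=\min\{k:\pi_k>0\}$. By Lemma~\ref{lem:prior} there is $b>1$ such that
$S_{bn}\ge n^{-\theta}S_n$ for infinitely many $n$. For an increasing sequence
$n_i>k_0$ of such integers write
\[
N_i=\lceil bn_i\rceil,\quad p_i=n_i^{-2\theta},\quad
\alpha_i=2p_iS_{n_i},\quad B_i=1/S_{N_i},\quad t_i=t(\log(2/\alpha_i)).
\]
Choose the sequence so sparse that $n_i^\theta\ge4^i$ and, for $i\ge2$,
\begin{equation}\label{eq:sparse}
N_{i-1}\le n_i^\gamma,\qquad p_it_{i-1}^m\le2^{-i}.
\end{equation}
For $i\ge1$ let $\Pb(J=i)=p_i$ and $\Pb(J=-i)=c\,2^{-i}$, where
$c=1-\sum_ip_i\ge1/2$. Let $\eta_{i,l}=1/2$ for $l\le N_i$. Let
$\eta_{-i,k_0+1}$ be the solution of
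$(1-\eta)/\eta=B_iS_{k_0+1}/\pi_{k_0}$; it is at most $1/2$ because the right
side is at least $1$. In all other cases let $\eta_{J,l}=\eta_l$, where the
sequence $\eta_l$ is chosen below.

\emph{The risk of the Shiryaev procedure.} The event $\{J=-i,\,Y_{k_0+1}=1\}$
has probability at least $\pi_{k_0}2^{-i-2}$, and $\Lambda_{k_0+1}=B_i$ on it.
If $A\le B_i$, then $T_A\le k_0+1$ on this event, and \eqref{eq:bayes} gives
\[
\PFA(T_A)\ge\frac{\pi_{k_0}2^{-i-2}}{1+B_i}
\ge\pi_{k_0}2^{-i-3}n_i^{-\theta}S_{n_i}\ge\pi_{k_0}2^{i-4}\alpha_i .
\]
For large $i$, therefore, every threshold admissible at level $\alpha_i$
exceeds $B_i$. On $\{J=i\}$ we have $\Lambda_n=1/S_n-1<B_i$ for $n\le N_i$.
Hence, for every such threshold $A$,
\begin{equation}\label{eq:bad}
\Rc_m(T_A)\ge p_i\,\Eb[((N_i-\nu)^+)^m]\ge(b^m-o(1))\,p_in_i^m .
\end{equation}

\emph{A competitor.} Let $i\ge2$ and $T'=T_{2/\alpha_i}$. Put $T=n_i$ on
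$\{J=i\}$, $T=t_i$ on $\{J>i\}$ and $T=T'$ on $\{J<i\}$. By \eqref{eq:pfaS},
$\PFA(T)\le p_iS_{n_i}+\alpha_i/2=\alpha_i$. The $t_i$ are nondecreasing, so
\eqref{eq:sparse} gives $t_i^m\Pb(J>i)\le1$. Thus
\begin{equation}\label{eq:good}
\EE D(T)^m\le p_in_i^m+1+\EE[D(T')^m;J<i].
\end{equation}
On $\{J<i\}$ we have $\eta_{J,l}=\eta_l$ for all $l>N_{i-1}$. Let $\pi_k>0$,
$n\ge1$ and $j=k+N_{i-1}+n$. Since $\Lambda_j\ge\pi_kL_j^k$, inequality
\eqref{eq:bhat} shows that on $\{J<i\}$
\begin{equation}\label{eq:Tprime}
\Pb_k(T'-k>N_{i-1}+n\mid J)
\le\Big(\frac2{\alpha_i\pi_k}\Big)^{1/2}\prod_{l=j-n+1}^jw(\eta_l).
\end{equation}

If \eqref{eq:extra} holds, let all $\eta_l$ equal the number $\eta<1/2$ with
$w(\eta)=e^{-1}$. By \eqref{eq:Tprime}, the last term of \eqref{eq:good} is
\[
O\Big(N_{i-1}^m+|\log\alpha_i|^m+\sum_k\pi_k|\log\pi_k|^m\Big)
=O(n_i^{\gamma m}).
\]
Given $J$, all but finitely many increments of the LLR are iid under $\Pb_k$.
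So the strong law holds with $I=(1-2\eta)\log((1-\eta)/\eta)$.

If \eqref{eq:extra} does not hold, choose $\eta_l$ so small that
$w(\eta_l)\le e^{-1}(\alpha_i\pi_k/2)^{1/2}$ for the finitely many pairs
$(i,k)$ with $N_{i-1}<l$, $k<l$ and $\pi_k>0$. The right side of
\eqref{eq:Tprime} is then at most $e^{-n}$, and the last term of
\eqref{eq:good} is $O(N_{i-1}^m)=O(n_i^{\gamma m})$.

Since $p_in_i^m=n_i^{m(1+\gamma)/2}$, in both cases
$\Rc_m^*(\alpha_i)\le(1+o(1))p_in_i^m$. By \eqref{eq:bad}, the upper limit in
(ii) is at least $b^m>1$.
\end{proof}

\subsection{Second-order optimality}

Define the mean residual life of the prior and its upper limit by
\[
M_n=\Eb(\nu+1-n\mid\nu\ge n)=\sum_{j\ge n}\frac{S_j}{S_n},\qquad
M=\limsup_{n\to\infty}M_n\in[1,\infty].
\]
For the geometric prior $\pi_k=\rho(1-\rho)^k$ we have $M_n=M=1/\rho$.

\begin{theorem}\label{th:second}
{\bf(i)} Let the prior be geometric and let $A_\alpha=(1-\alpha)/\alpha$. In
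every model, for all $0<\alpha<1$, $T\in\class$ and $l=0,1,\dots$,
\begin{equation}\label{eq:geom}
\PP(T_{A_\alpha}>T+l)\le(1-\rho)^l,\qquad
(1-\alpha)\Rc_1(T_{A_\alpha})\le\Rc_1^*(\alpha)+1/\rho .
\end{equation}

\noindent{\bf(ii)} Let the prior be arbitrary and let
$A_\alpha=(1-\alpha)/\alpha$. In every model,
\begin{equation}\label{eq:second}
\limsup_{\alpha\to0}\,\big[\Rc_1(T_{A_\alpha})-\Rc_1^*(\alpha)\big]\le M .
\end{equation}

\noindent{\bf(iii)} For every prior there is a model in which the left side of
\eqref{eq:second} is at least $M$ for every choice of admissible thresholds.

In particular, the Shiryaev procedure is second-order optimal in every model if
and only if $M<\infty$.
\end{theorem}

\begin{proof}
Let $A=(1-\alpha)/\alpha$ and $T\in\class$, and put
$q_n=S_n\Pb_\infty(T=n)/\alpha$. By \eqref{eq:comp} and \eqref{eq:pfa},
\begin{equation}\label{eq:q}
\PP(T=n,\,T_A>j)\le q_nS_j/S_n\quad(j\ge n),\qquad\sum_nq_n\le1 .
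\end{equation}
Since $D(T_A)\le D(T)+(T_A-T)^+$, we also have
\begin{equation}\label{eq:regret}
(1-\alpha)\Rc_1(T_A)\le\Rc_1(T)+\EE(T_A-T)^+ .
\end{equation}

(i) Summing \eqref{eq:q} with $j=n+l$ over $n$ gives the first inequality in
\eqref{eq:geom}. Hence $\EE(T_A-T)^+\le1/\rho$, and the second follows from
\eqref{eq:regret}.

(ii) We may assume that $M<\infty$. Then $\Eb\nu<\infty$ and every $M_n$ is
finite. With $t=t(|\log\alpha|)$ we have $\alpha<S_{t-1}$, so \eqref{eq:finite}
shows that, whenever $\Eb\nu<\infty$,
\begin{equation}\label{eq:small}
\alpha\Rc_1^*(\alpha)\le tS_{t-1}\to0\quad\text{as }\alpha\to0 .
\end{equation}
For any $N$, by \eqref{eq:q} and the definition of $\omega_N$ in
\eqref{eq:late},
\[
\EE(T_A-T)^+=\sum_{n\ge1}\sum_{j\ge n}\PP(T=n,\,T_A>j)
\le\sum_{n\le N}\sum_{j\ge n}\min\{\omega_N(\alpha),S_j/S_n\}+\sup_{n>N}M_n .
\]
The last double sum does not depend on $T$ and tends to $0$ as $\alpha\to0$, by
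dominated convergence. Insert this bound in \eqref{eq:regret}, take the infimum
over $T$, use \eqref{eq:small}, and let $N\to\infty$.

(iii) If $\Eb\nu=\infty$, then \cL\ fails by Lemma~\ref{lem:prior}. The
assertion then follows from Theorem~\ref{th:first}(ii), because
$\Rc_1^*(\alpha)\to\infty$. Assume therefore that $\Eb\nu<\infty$. We build a
model in which the posterior probability stays just short of the threshold for
as long as the prior allows.

\emph{The model.} Let $X_1=(U,Y_1)$ and $X_n=Y_n$ for $n\ge2$. Here
$Y_n\in\{0,1\}$, and $U$ is uniform on $(0,1)$ and independent of everything
else. Write
\[
Z_n=\PP(\nu\ge n\mid\Fc_n)=\frac1{1+\Lambda_n},\qquad
z_n=\PP(\nu\ge n\mid\Fc_{n-1})=Z_{n-1}\frac{S_n}{S_{n-1}} .
\]
These variables take finitely many positive values, and $z_n<1$ if $S_n<1$. We
define the conditional laws of the $Y_n$ recursively, by the usual splitting of
a posterior probability \citep{AM95}. Let $p,a\in(0,1)$ be functions of
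$Y_1,\dots,Y_{n-1}$ with $pa<z_n$ and $p(1-a)<1-z_n$. In a
\emph{$(p,a)$-step}, the conditional probability of $Y_n=1$ is $pa/z_n$ before
the change and $p(1-a)/(1-z_n)$ after it. Then
\begin{equation}\label{eq:split}
\begin{gathered}
\PP(Y_n=1\mid\Fc_{n-1})=p,\qquad Z_n=a\ \text{ on }\{Y_n=1\},\\
\PP(Y_n=0,\,\nu\ge n\mid\Fc_{n-1})=z_n-pa .
\end{gathered}
\end{equation}

Choose integers $n_1<N_1<n_2<N_2<\cdots$ such that
\[
S_{n_1}\le\frac18,\qquad S_{N_i}\le\frac{S_{n_i}}4,\qquad
\Sigma_i:=\sum_{j=n_i}^{N_i}\frac{S_j}{S_{n_i}}\to M,
\]
and put $\varepsilon_i=1/(4iN_i)$. Suppose that the model is defined up to time
$n_i-1$. Choose a number $a_i\in(0,1/i)$ smaller than every possible value of
$Z_1,\dots,Z_{n_i-1}$ and $z_{n_i}$. At time $n_i$ make a
$(1-z_{n_i},a_i)$-step. For $n_i\le j\le N_i$ let
$G_j=\{Y_{n_i}=\dots=Y_j=1\}$, and write $G=G_{n_i}$. At each time
$j\in(n_i,N_i]$, on the event $G_{j-1}$, make a
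$((1-\varepsilon_i)S_j/S_{j-1},\,a_i)$-step. This is allowed, since
$z_j=a_iS_j/S_{j-1}$ on $G_{j-1}$. In all remaining cases $Y_n$ is a fair coin
toss both before and after the change. By \eqref{eq:split}, $Z_j=a_i$ on $G_j$
and
\[
\PP(G_j)=(1-S_{n_i})(1-\varepsilon_i)^{j-n_i}S_j/S_{n_i}.
\]

\emph{Admissible thresholds.} Let $\alpha_i=a_i(1-2S_{n_i})$ and let $A$ be
admissible at level $\alpha_i$. If $1/(1+A)\ge a_i$, then $T_A\le n_i$ on $G$,
so $\PFA(T_A)\ge a_i\PP(G)>\alpha_i$, a contradiction. Thus $1/(1+A)<a_i$. It
follows that $T_A\ge n_i$ always and $T_A>j$ on $G_j$. Using \eqref{eq:split}
again, we get
\begin{align*}
\PP(G,\,T_A\le\nu)
&\le\sum_{j=n_i+1}^{N_i}\PP(G_{j-1},\,Y_j=0,\,\nu\ge j)
+\PP(G_{N_i},\,\nu\ge N_i)\\
&\le a_i\PP(G)\,(N_i\varepsilon_i+1/4)\le a_i\PP(G)/2 .
\end{align*}

\emph{A competitor.} Put $\beta=8S_{n_i}$. Let $T=n_i$ on $G\cap\{U>\beta\}$
and $T=T_A$ otherwise. By the last display, and by \eqref{eq:pfaS} applied to
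the complement of $G$,
\[
\PFA(T)\le a_i\big[(1-\beta)\PP(G)+\beta\PP(G)/2+1-\PP(G)\big]
=a_i\big[1-\beta\PP(G)/2\big]\le\alpha_i .
\]
The delay $D(T)$ is the number of integers $j$ with $\nu\le j<T$. Therefore
\[
\EE D(T_A)-\EE D(T)\ge(1-\beta)\sum_{j=n_i}^{N_i}\PP(G_j,\,\nu\le j)
\ge(1-\beta)(1-a_i)\sum_{j=n_i}^{N_i}\PP(G_j)=(1-o(1))\Sigma_i .
\]
Hence $\Rc_1(T_A)\ge(1-\alpha_i)\Rc_1^*(\alpha_i)+(1-o(1))\Sigma_i$, and
\eqref{eq:small} completes the proof.
\end{proof}

\section{Asymptotic operating characteristics}\label{sec:oc}

We now determine when the approximations \eqref{eq:S} and \eqref{eq:O} are
valid. In this section the prior satisfies \eqref{eq:mu}, $r$ is any positive
number, $0\le I<\infty$, and $d:=I+\mu>0$. The weak law of large numbers for
the LLR is the following condition.

\medskip
\noindent\cW\quad\emph{For every $k$ with $\pi_k>0$,
$n^{-1}\lambda_{k+n}^k\to I$ in $\Pb_k$-probability as $n\to\infty$.}

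\begin{definition}
A family of procedures $\{\tau_x\}_{x\ge1}$ is $r$-regular if
$\tau_x\le T_{e^x}$, $\PFA(\tau_x)\le2e^{-x}$ and, for some $K>0$,
\begin{equation}\label{eq:reg}
\sum_{n\ge Kx}n^{r-1}\PP\big(D(\tau_x)>n\big)=o(x^r)
\quad\text{as }x\to\infty .
\end{equation}
\end{definition}

The next two lemmas are proved in the Appendix. The lower bound in the first is
that of \citet{TV05} and \citet[Lemma~3.1]{T17}, obtained here from \cW\
instead of \eqref{eq:right}.

\begin{lemma}\label{lem:W}
Condition \cW\ holds if and only if $n^{-1}\log\Lambda_n\to d$ in
$\PP$-probability. In that case
$\liminf_{\alpha\to0}\Rc_m^*(\alpha)/|\log\alpha|^m\ge d^{-m}$ for all $m>0$.
\end{lemma}

\begin{lemma}\label{lem:reg}
{\bf(i)} Relation \eqref{eq:O} holds if and only if \cW\ holds and an
$r$-regular family exists. In that case every $r$-regular family satisfies
$\Rc_m(\tau_x)\sim(x/d)^m$ for $0<m\le r$.

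\noindent{\bf(ii)} Relation \eqref{eq:S} holds if and only if \cW\ holds and
the family $\{T_{e^x}\}$ is $r$-regular. In particular, \eqref{eq:S} implies
\eqref{eq:O}.
\end{lemma}

\subsection{Priors with an exponential tail}

\begin{theorem}\label{th:exp}
Let $\mu>0$. If \cW\ holds, then \eqref{eq:S} and \eqref{eq:O} hold for every
$r>0$. Conversely, if \eqref{eq:S} or \eqref{eq:O} holds for some $r>0$, then
\cW\ holds.
\end{theorem}

\begin{proof}
Let $K=4/\mu$. For large $x$ and $n\ge Kx$, inequality \eqref{eq:tail} gives
\[
\PP\big(D(T_{e^x})>n\big)\le(1+e^x)S_n\le2e^{x-\mu n/2}\le2e^{-\mu n/4}.
\]
Thus $\{T_{e^x}\}$ is $r$-regular for every $r$, in every model. It remains to
apply Lemma~\ref{lem:reg}.
\end{proof}

\subsection{Priors with a heavy tail}

When $\mu=0$ the weak law is not enough (see Example~\ref{ex:dead}). The
missing ingredient is the following condition.

\medskip
\noindent\cU\quad\emph{For some $K>0$,}
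\[
\Gamma_K(x):=\sum_k\pi_k\sum_{Kx\le n<t(x)-k}n^{r-1}\,
\Pb_k\big(\lambda_{k+n}^k<x\big)=o(x^r)\quad\text{as }x\to\infty .
\]

\noindent
Unlike \eqref{eq:left}, this condition involves the LLR only up to the time
$t(x)$ at which the tail of the prior falls to $e^{-x}$, and it allows the sum
to grow. If $\mu>0$ it holds trivially, since the sum is empty for $K>1/\mu$
and large $x$.

\begin{theorem}\label{th:heavy}
Let $\mu=0$ and $0<I<\infty$.

\noindent{\bf(i)} Suppose that $\Eb\nu^s<\infty$ for some $s>0$. Then
\eqref{eq:O} holds if and only if \cW\ and \cU\ hold. In that case the
truncated Shiryaev procedure $\min\{T_{2/\alpha},\,t(\log(2/\alpha))\}$ belongs
to $\class$ and is first-order optimal for all moments $m\le r$.

\noindent{\bf(ii)} Suppose that $\Eb\nu^s<\infty$ for some $s>r$. Then
\eqref{eq:S} holds if and only if \cW\ and \cU\ hold.

\noindent{\bf(iii)} Suppose only that the prior satisfies \eqref{eq:entropy}.
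Then \eqref{eq:S} and \eqref{eq:O} hold provided that \cW\ holds and, for a
single $\delta>0$,
\begin{equation}\label{eq:one}
\sum_k\pi_k\sum_{n\ge1}n^{r-1}\Pb_k\big(\lambda_{k+n}^k<\delta n\big)<\infty .
\end{equation}
\end{theorem}

\begin{proof}
Since $\Lambda_j\ge\pi_kL_j^k$ for $j>k$, we have, for $n\ge1$ and $\pi_k>0$,
\begin{equation}\label{eq:incl}
\{T_{e^x}>k+n\}\subset\{\lambda_{k+n}^k<x+|\log\pi_k|\}.
\end{equation}

(i) Markov's inequality gives $S_n=O(n^{-s})$, and hence $t(x)=O(e^{x/s})$.

Assume \eqref{eq:O}. By Lemma~\ref{lem:reg}, \cW\ holds and there is an
$r$-regular family $\{\tau_x\}$, with constant $K_0$, say. Put $C=3+r/s$ and
$y=Cx$. If $j=k+n<t(x)$, then $S_j>e^{-x}$. A change of measure and
\eqref{eq:pfa} give
\[
\Pb_k(\lambda_j^k<x,\,\tau_y\le j)\le e^x\Pb_\infty(\tau_y\le j)\le2e^{2x-y}.
\]
Therefore
\[
\Gamma_{CK_0}(x)\le\sum_{n\ge K_0y}n^{r-1}\PP\big(D(\tau_y)>n\big)
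+O\big(t(x)^re^{2x-y}\big)=o(x^r),
\]
which is \cU.

Conversely, assume \cW\ and \cU. Fix $c\ge1$ and let
$\tau_x=\min\{T_{e^x},t(cx)\}$, so that $\PFA(\tau_x)\le2e^{-x}$. Let $y=Cx$,
where now $C>c$ is to be chosen. If $\pi_k\ge e^{x-y}$, then by
\eqref{eq:incl} the event $\{\tau_x>k+n\}$ implies that $\lambda_{k+n}^k<y$ and
$k+n<t(y)$. Hence
\begin{equation}\label{eq:suff}
\sum_{n\ge Ky}n^{r-1}\PP\big(D(\tau_x)>n\big)
\le\Gamma_K(y)+O\big(t(cx)^r\big)\,\Pb(\pi_\nu<e^{x-y}).
\end{equation}
For $0<u<1$ and $l=\lceil u^{-1/2}\rceil$ we have
$\Pb(\pi_\nu<u)\le lu+S_l=O(u^{1/2}+u^{s/2})$. So the last term of
\eqref{eq:suff} tends to $0$ if $C$ is large enough, and $\{\tau_x\}$ is
$r$-regular. Lemma~\ref{lem:reg} now gives \eqref{eq:O}. With $c=1$ and
$x=\log(2/\alpha)$ it also gives the optimality of the truncated procedure.

(ii) Necessity follows from (i), because \eqref{eq:S} implies \eqref{eq:O}. For
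sufficiency let $A=e^x$ and $c=2s/(s-r)$. By \eqref{eq:tail},
\[
\EE T_A^s\le(1+A)\,\Eb(\nu+1)^s,\qquad \PP(T_A>t(cx))\le(1+A)e^{-cx}.
\]
H\"older's inequality gives
$\EE[T_A^r;\,T_A>t(cx)]=O(e^{x-cx(1-r/s)})=O(e^{-x})$. The sums \eqref{eq:reg}
for $T_A$ and for $\min\{T_A,t(cx)\}$ differ by at most a constant multiple of
this expectation. The second family was shown in (i) to be $r$-regular, so the
first is too, and Lemma~\ref{lem:reg} applies.

(iii) For $n\ge2x/\delta$, inclusion \eqref{eq:incl} gives
\[
\PP\big(D(T_{e^x})>n\big)
\le\sum_k\pi_k\Pb_k(\lambda_{k+n}^k<\delta n)+\Pb(|\log\pi_\nu|>\delta n/2).
\]
By \eqref{eq:one} and \eqref{eq:entropy}, the right side multiplied by
$n^{r-1}$ is summable in $n$. So $\{T_{e^x}\}$ is $r$-regular with
$K=2/\delta$, and Lemma~\ref{lem:reg} applies.
\end{proof}

\begin{remark}
For $r\ge1$, conditions \eqref{eq:right} and \eqref{eq:left} imply \cW, and
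they imply \eqref{eq:one} with $\delta=I/2$. Thus Theorems~\ref{th:exp} and
\ref{th:heavy}(iii) together contain Theorem~3.1 of \citet{T17} for all priors
considered there.
\end{remark}

\section{Examples}\label{sec:ex}

The first example has no constant $I$. The second separates our conditions from
$r$-complete convergence. The third shows that the truncation in
Theorem~\ref{th:heavy}(i) cannot be omitted.

\begin{example}[Detection of a change with an unknown parameter]
Let the post-change law depend on a parameter $\vartheta$ with prior
distribution $F$, and put $\Pb_k=\int\Pb_{k,\vartheta}\,F(d\vartheta)$. Then
$T_A$ is the mixture Shiryaev rule of \citet{T19}, and $\Rc_m$ is the risk
averaged over $\vartheta$. For instance, let
$X_n=\vartheta\Ind{n>\nu}+\xi_n$, where $\vartheta,\xi_1,\xi_2,\dots$ are
independent standard normal variables. Then
\[
\lambda_{k+n}^k=\frac{(X_{k+1}+\dots+X_{k+n})^2}{2(n+1)}-\frac12\log(n+1),
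\]
and $n^{-1}\lambda_{k+n}^k$ converges to the random limit $\vartheta^2/2$. For
a geometric prior, Theorem~\ref{th:exp} shows that \eqref{eq:O} fails for every
constant $I$. Nevertheless, by Theorems~\ref{th:first} and \ref{th:second}, the
mixture rule is first-order optimal for all moments, and its average delay is
within $1/\rho+o(1)$ of the optimum. Both optimality statements hold for every
$F$. They hold equally for hidden Markov models without ergodicity assumptions
and for Gaussian autoregressions with unit or explosive roots.
\end{example}

\begin{example}[Detection with a sensor that starts late]\label{ex:dead}
Let $\sigma\ge0$ be a finite integer-valued random variable. We observe
\[
X_n=\big(\Ind{n>\sigma},\ \vartheta\Ind{n>\max(\nu,\sigma)}+\xi_n\big),
\]
where $\vartheta\ne0$ is known, the $\xi_n$ are standard normal, and
$\nu,\sigma,\xi_1,\xi_2,\dots$ are independent. Under $\Pb_k$ and given
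$\sigma$, the LLR $\lambda_{k+n}^k$ is normal with mean $Il$ and variance
$2Il$, where $I=\vartheta^2/2$ and $l=(k+n-\max(k,\sigma))^+$. So \cW\ holds.
If $\mu>0$, then \eqref{eq:S} and \eqref{eq:O} hold for all $r$, whatever the
law of $\sigma$. In contrast, $\lambda_n^0=0$ on $\{\sigma\ge n\}$, so
\eqref{eq:left} fails whenever $\pi_0>0$ and $\Eb\sigma^r=\infty$.

Now take the Weibull prior $S_n=\exp(-n^\gamma)$ with $0<\gamma<1$, so that
$t(x)=\lceil x^{1/\gamma}\rceil$. Let $\Pb(\sigma\ge n)\sim n^{-\beta}$ with
$0<\beta<r$. For $x>0$,
\[
\Pb_0(\lambda_n^0<x)\ge\Pb(\sigma\ge n),\qquad
\Pb_k(\lambda_{k+n}^k<x)\le\Pb(\sigma>n/2)+e^{x/2-In/8},
\]
the second bound by Markov's inequality for $(L_{k+n}^k)^{-1/2}$. Hence
$\Gamma_K(x)$ has exact order $x^{(r-\beta)/\gamma}$ for every $K\ge8/I$. By
Theorem~\ref{th:heavy}, each of \eqref{eq:S} and \eqref{eq:O} holds if and only
if $\beta>r(1-\gamma)$. For smaller $\beta$ the classical approximation is
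false, but the Shiryaev procedure is still first-order optimal by
Theorem~\ref{th:first}.
\end{example}

\begin{example}[Detection with a gap in the data]\label{ex:gap}
Let $S_n=(n+1)^{-\beta}$ with $0<\beta<r$, and put $n_i=2^{2^i}$. Consider the
labelled binary model in which $\Pb(J=i)=p_i$ is proportional to
$n_i^{\beta-r}$, $i\ge1$. Fix $\eta<1/2$ with $w(\eta)=e^{-1}$, and let
\[
\eta_{i,n}=\eta/n_i\ \ (n\le n_i),\qquad
\eta_{i,n}=1/2\ \ (n_i<n\le3n_i),\qquad
\eta_{i,n}=\eta\ \ (n>3n_i).
\]
The strong law holds for the LLR, with $I=(1-2\eta)\log((1-\eta)/\eta)$.

We check \cU. Let $J=i$. Unless $k>n_i/2$ and $n\le4n_i$, at least $n/8$ of the
times $k+1,\dots,k+n$ lie outside the gap $(n_i,3n_i]$, and \eqref{eq:bhat}
gives $\Pb_k(\lambda_{k+n}^k<x\mid J=i)\le e^{x/2-n/8}$. These terms contribute
$o(1)$ to $\Gamma_8(x)$. The remaining terms occur only for the $O(\log x)$
labels with $n_i<2t(x)$, and each such label contributes
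$O(p_iS_{n_i/2}\,n_i^r)=O(1)$. So \cU\ holds, and the truncated Shiryaev
procedure is first-order optimal.

Given $J=i$ and $\nu\ge n_i$, the event $\{Y_1=\dots=Y_{n_i}=0\}$ has
probability at least $1/2$. On this event, because
$\pi_k/S_n\le(n-k+1)^\beta$,
\[
\Lambda_n\le C_0:=\sum_{l\ge1}(l+1)^\beta\Big(\frac\eta{1-\eta}\Big)^l,
\qquad n\le n_i .
\]
The product $S_n(1+\Lambda_n)$ is constant during the gap, so
$\Lambda_n<3^\beta(1+C_0)$ for all $n\le3n_i$. For $A\ge3^\beta(1+C_0)$ it
follows that
\[
\Rc_r(T_A)\ge\frac12\sum_ip_i\,\Pb(n_i\le\nu<2n_i)\,n_i^r=\infty .
\]
Thus the assumption $s>r$ in Theorem~\ref{th:heavy}(ii) cannot be replaced by
the finiteness of any moment of order less than $r$.
\end{example}

\section{Concluding remarks and discussion}\label{sec:concl}

1. Optimality of the Shiryaev procedure and validity of the classical
approximation are separate questions. Under \cL\ the first holds in every
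model. The law of large numbers is needed only for the second, and a rate of
convergence only when $\mu=0$.

2. The reason is that, under $\PP$, the posterior probability of no change
divided by $S_n$ is a martingale, whatever the model. The prior therefore
drives the statistic towards the threshold even when the data do not.
\citet{FJM19} studied a related effect of the geometric prior for weakly
informative iid data. In Bayesian sequential testing with iid data, bounds on
the excess risk similar in spirit to Theorem~\ref{th:second} go back to
\citet{Lo67}.

3. Inequality \eqref{eq:geom} is not asymptotic. If $\rho=\rho_\alpha\to0$, it
gives first-order optimality for the average delay whenever
$\rho_\alpha\Rc_1^*(\alpha)\to\infty$. It does not cover the faster decay of
$\rho_\alpha$ that \citet[Theorem~3.2]{T17} allows under uniform $r$-complete
convergence.

4. Two questions are left open. For priors with no finite moment of positive
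order, Theorem~\ref{th:heavy}(iii) gives sufficient conditions for
\eqref{eq:O}, but we have no necessary and sufficient condition in terms of the
LLR. Also, the lower bound in Theorem~\ref{th:second}(iii) concerns non-random
thresholds. The sharp constant may be smaller if the threshold is randomized so
as to make the probability of false alarm exactly $\alpha$.

\appendix
\section*{Appendix: Proofs of Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:prior}]
Suppose that, for some $c>0$, $S_{bn}/S_n=O(n^{-c})$ for every $b>1$. For large
real $u$ and $n=\lceil u\rceil$ we have $S_u=S_n$ and $bu\ge\sqrt b\,n$. Hence
$S_{bu}/S_u=O(u^{-c})$ for every $b>1$. For any integer $l\ge1$ it follows that
\[
\frac{S_{bu}}{S_u}=\prod_{i=0}^{l-1}\frac{S_{b^{(i+1)/l}u}}{S_{b^{i/l}u}}
=O(u^{-lc}).
\]
So the property holds for all exponents once it holds for one. This proves the
first assertion.

Under \cL, given $m$ and $b$, there is therefore a constant $C$ such that
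$S_u/S_{u/b}\le Cu^{-m-1}$ for all $u\ge1$. In particular $S_u\le Cu^{-m-1}$,
so $\Eb\nu^m<\infty$. For $u\ge bn$ we have $S_n\ge S_{u/b}$, and thus
\[
\Eb\big[((\nu-bn)^+)^m\mid\nu\ge n\big]
\le\int_0^\infty mv^{m-1}\frac{S_{bn+v}}{S_n}\,dv
\le C\int_0^\infty\frac{mv^{m-1}}{(1+v)^{m+1}}\,dv<\infty
\]
uniformly in $n\ge1$. Since $(\nu+1-bn)^+\le1+(\nu-bn)^+$, we get
$Q_m(b)<\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:W}]
Let $\pi_k>0$ and $n>k$. The ratio $S_n\Lambda_n/L_n^k$ is at least $\pi_k$,
and its $\Pb_k$-expectation is $\Eb_\infty[S_n\Lambda_n]\le1$. So its
logarithm, $\log\Lambda_n-H_n-\lambda_n^k$, is bounded in $\Pb_k$-probability.
By \eqref{eq:mu}, $n^{-1}\lambda_{k+n}^k\to I$ in $\Pb_k$-probability if and
only if $n^{-1}\log\Lambda_n\to d$ in $\Pb_k$-probability. Convergence in
$\PP$-probability is equivalent to convergence in $\Pb_k$-probability for all
$k$ with $\pi_k>0$. This proves the first assertion.

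Now assume \cW. Let $0<\varepsilon<1/2$,
$n=\lfloor(1-2\varepsilon)|\log\alpha|/d\rfloor$ and
$A=\alpha^{\varepsilon-1}$. By \eqref{eq:comp2} and the first assertion,
\[
\sup_{T\in\class}\PP(T\le n)
\le\PP(\Lambda_n\ge A)+\alpha+\alpha^\varepsilon\to0
\quad\text{as }\alpha\to0 .
\]
Also $\Rc_m(T)\ge((1-\varepsilon)n)^m[1-\PP(T\le n)-\Pb(\nu>\varepsilon n)]$.
Letting $\alpha\to0$ and then $\varepsilon\to0$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
\emph{Sufficiency.} Assume \cW, and let $\{\tau_x\}$ be $r$-regular. For
$\varepsilon>0$ and $n=\lceil(1+\varepsilon)x/d\rceil$, Lemma~\ref{lem:W} gives
\[
\PP\big(D(\tau_x)>n\big)\le\PP(T_{e^x}>n)\le\PP(\log\Lambda_n<x)\to0 .
\]
There is a constant $c_r$ such that $(n+1)^r-n^r\le c_rn^{r-1}$ for all
$n\ge1$. Hence
\[
\EE D(\tau_x)^r\le\EE\big[\min\{D(\tau_x),\lceil Kx\rceil\}^r\big]
+c_r\sum_{n\ge Kx}n^{r-1}\PP\big(D(\tau_x)>n\big).
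\]
These two displays and \eqref{eq:reg} show that
$\limsup_{x\to\infty}x^{-r}\EE D(\tau_x)^r\le d^{-r}$. By Jensen's inequality,
$\Rc_m(\tau_x)\le(1+o(1))(x/d)^m$ for $m\le r$. On the other hand,
Lemma~\ref{lem:W} gives
\[
\Rc_m(\tau_x)\ge\Rc_m^*(2e^{-x})\ge(1-o(1))(x/d)^m .
\]
This proves both \eqref{eq:O} and $\Rc_m(\tau_x)\sim(x/d)^m$. For
$\tau_x=T_{e^x}$ the latter is \eqref{eq:S}.

\emph{Necessity.} To prove necessity in (ii), assume \eqref{eq:S} and let
$\tau_x=T_{e^x}$. To prove it in (i), assume \eqref{eq:O}, choose $T^{(x)}$
with $\PFA(T^{(x)})\le e^{-x}$ and $\Rc_r(T^{(x)})\le\Rc_r^*(e^{-x})+1$, and
let $\tau_x=\min\{T^{(x)},T_{e^x}\}$. In both cases $\tau_x\le T_{e^x}$ and
$\PFA(\tau_x)\le2e^{-x}$, and the variables $V_x=D(\tau_x)\,d/x$ satisfy
\[
\limsup_{x\to\infty}\EE V_x^r\le1,\qquad
\liminf_{x\to\infty}\EE V_x^{r/2}\ge1 .
\]
In case (i) the second inequality follows from
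$\EE D(\tau_x)^{r/2}\ge(1-2e^{-x})\Rc_{r/2}^*(2e^{-x})$. Consequently
$\EE(V_x^{r/2}-1)^2\to0$. It follows that $\EE[V_x^r;V_x>2]\to0$, which gives
\eqref{eq:reg} with $K=2/d$. It also follows that $\tau_x/x\to1/d$ in
$\PP$-probability.

It remains to prove \cW. Let $0<\varepsilon<1/2$ and $n\to\infty$. With
$x=(1+\varepsilon)dn$,
\[
\PP\big(\log\Lambda_n\ge(1+\varepsilon)dn\big)\le\PP(T_{e^x}\le n)
\le\PP(\tau_x\le n)\to0 .
\]
With $x=(1-\varepsilon)dn$, inequality \eqref{eq:comp2} gives
\[
\PP\big(\log\Lambda_n<(1-2\varepsilon)dn\big)
\le\PP(\tau_x>n)+2e^{-x}\big(1+e^{(1-2\varepsilon)dn}\big)\to0 .
\]
So $n^{-1}\log\Lambda_n\to d$ in $\PP$-probability, and \cW\ follows from
Lemma~\ref{lem:W}.
\end{proof}

\end{document}
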